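\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheoremstyle{volume}{7pt}{7pt}{\normalfont}{}{\bfseries}{.}{.5em}{}
\theoremstyle{volume}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal G_{\mathrm{ex}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\bh}{\mathbf h}
\newcommand{\br}{\mathbf r}
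\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{\textbf{Additive lifts of all real periods of the volume classes on volume-preserving diffeomorphism groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed connected oriented aspherical manifold of dimension $n\ge3$ whose fundamental group
has trivial center and whose rational Pontryagin classes vanish. For odd $n$, Nosaka showed that the
rational normalized periods of the top volume class lift additively to the integral homology of the
discrete group of volume-preserving diffeomorphisms of zero flux. We show that all of $\R$ lifts.
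The same is true in even dimensions whenever the class is nonzero. For an arbitrary closed connected oriented
manifold of dimension at least three, we determine the integral periods of all of McDuff's canonical classes
and lift them additively. The main step is an infinite repetition argument. It shows that a Whitehead product of two
$n$-spheres in the classifying space of framed volume-preserving Haefliger structures depends only on the
product of their volumes.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}\label{sec:intro}

The total space of a flat bundle with volume-preserving holonomy carries a transverse volume class.
Nosaka \cite{Nosaka} studied its component along the base. He asked which real numbers are periods of this
component on integral homology, and whether the periods can be lifted to homology additively.
We answer both questions under the hypotheses of his main theorems. We also treat the other components of
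the class, and manifolds with nonzero Pontryagin classes.

Let $M$ be a closed connected oriented smooth manifold of dimension $n\ge3$, with a positive volume form $v$
of total volume $V$. Let $\cG=\Diff_{v,0}(M)$ be the identity component of the group of $C^\infty$
diffeomorphisms preserving $v$. Let $\cH$ be the kernel of the flux homomorphism, with inclusion $i:\cH\to\cG$.
The letter $\cL$ stands for either group, and $\cL^\delta$ is $\cL$ made discrete.

Suppose first that $M$ is aspherical and $\pi_1M$ has trivial center. The universal flat $M$-bundle over
$B\cL^\delta$ then has a canonical fiber homotopy trivialization \cite[\S1.1]{Nosaka}. Its transverse volume class
thus becomes a class $\Theta\in H^n(B\cL^\delta\times M;\R)$. The \emph{top volume class}
$\xi\in H^n(B\cL^\delta;\R)$ is the restriction of $\Theta$ to the first factor, and its period homomorphism is
\[
 P_{\cL}:H_n(B\cL^\delta;\Z)\longrightarrow\R,\qquad z\longmapsto\langle\xi,z\rangle .
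\]

McDuff \cite{McDuffCan} introduced the K\"unneth components of the transverse volume class as canonical
classes on the homotopy fiber $\bar B\cG$ of $B\cG^\delta\to B\cG$. She proved that the top one is nonzero for odd
spheres and zero for even spheres. Moskowitz \cite{Moskowitz} proved nonvanishing for parallelizable manifolds and,
in odd dimensions, for stably parallelizable ones. Related classes are due to Hurder \cite{Hurder}
and Reznikov \cite{Reznikov}.

The closest earlier results are those of \cite{Nosaka}. They assume that $M$ is
\emph{rationally Pontryagin-trivial}, that is, $p_j(TM)=0$ in $H^{4j}(M;\Q)$ for all $j\ge1$.
For odd $n$, the map $P_{\cH}/V$ has an additive section over $\Q$ \cite[Theorem~0.1]{Nosaka}.
For $n=3$ its image is a real closed field $\mathcal P$, and it has an additive section over a real closed subfield
$\mathcal P_{\rm div}$. These fields are shown to contain a countable field built from ratios of logarithms, but are not
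determined \cite[\S4]{Nosaka}. If $M$ has rational cohomology in suitable intermediate degrees, each real number is
a period individually \cite[Proposition~3.9]{Nosaka}. Our first theorem replaces all of these fields by $\R$.

\begin{theorem}[Additive lifts of all real periods in odd dimensions]\label{thm:odd}
Let $n\ge3$ be odd. Suppose that $M$ is aspherical and rationally Pontryagin-trivial and that $\pi_1M$ has trivial center.
For every $v$ there is a homomorphism $\alpha:\R\to H_n(B\cH^\delta;\Z)$ such that
\[
 P_{\cH}(\alpha(t))=P_{\cG}(i_*\alpha(t))=Vt\qquad(t\in\R).
\]
Hence $H_n(B\cL^\delta;\Z)\cong\R\oplus\ker P_{\cL}$ for both groups.
\end{theorem}

In particular $\mathcal P_{\rm div}=\mathcal P=\R$, by \cite[Proposition~4.12]{Nosaka}. By \cite[Corollary~1.3]{Nosaka}, the
$\ell^1$-seminorms of $\alpha(t)$ and $i_*\alpha(t)$ are at least $\|M\|\,|t|$, where $\|M\|$ is the simplicial volume.

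Put $j_{\cG}=1$ and $j_{\cH}=2$. In even dimensions, \cite[Theorem~0.2]{Nosaka} gives surjectivity of $P_{\cL}$
under the hypotheses of the next theorem. We show that this surjection splits.

\begin{theorem}[Additive lifts in even dimensions]\label{thm:even}
Let $n\ge4$ be even. Suppose that $M$ is aspherical and rationally Pontryagin-trivial and that $\pi_1M$ has trivial center.
If $H^p(M;\Q)\ne0$ for some $j_{\cL}\le p\le n/2$, then there is a homomorphism
$\alpha:\R\to H_n(B\cL^\delta;\Z)$ with $P_{\cL}(\alpha(t))=Vt$.
\end{theorem}

Both theorems come from a statement about all degrees and all manifolds. For a space $Y$, a class
$\Theta\in H^n(Y\times M;\R)$ and $1\le k\le n$, define $\Phi_k^\Theta:H_k(Y;\Z)\to H_k(M;\R)$ by
\begin{equation}\label{eq:Phi}
 \langle\eta,\Phi_k^\Theta(z)\rangle=\langle\Theta\smile(1\times\eta),\,z\times[M]\rangle
 \qquad(\eta\in H^k(M;\R)).
\end{equation}
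For every $M$, the flat bundle over the homotopy fiber $\bar B\cL$ of $B\cL^\delta\to B\cL$ is a product. Its transverse volume class gives homomorphisms
$\bar\Phi_k:H_k(\bar B\cL;\Z)\to H_k(M;\R)$, the period maps of McDuff's canonical classes.
In the centerless aspherical case they factor through homomorphisms $\Phi_k$ defined in the same way on
$H_k(B\cL^\delta;\Z)$. Up to sign, $\Phi_1$ is Poincar\'e dual to the flux, and $\Phi_n(z)=P_{\cL}(z)[M]$.

Let $A_k(M)\subseteq H_k(M;\R)$ be the real span of the classes $f_*[N]$, where $N$ is a closed oriented $k$-manifold
and $f:N\to M$ is a map with $f^*TM$ stably trivial. Put $A_k^{\cL}(M)=0$ in the two cases
\begin{itemize}
\item[(E1)] $k=1$ and $\cL=\cH$,
\item[(E2)] $k=n$ is even and $H^p(M;\Q)=0$ for all $j_{\cL}\le p\le n/2$,
\end{itemize}
and put $A_k^{\cL}(M)=A_k(M)$ otherwise.

\begin{theorem}[The period groups in all degrees]\label{thm:all}
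Let $M$ be any closed connected oriented manifold of dimension $n\ge3$, and let $1\le k\le n$.
\begin{enumerate}
\item[(a)] The image of $\bar\Phi_k$ is $A_k^{\cL}(M)$, and $\bar\Phi_k$ has an additive section over its image.
\item[(b)] Suppose that $M$ is aspherical and $\pi_1M$ has trivial center. Then $\Phi_k$ has an additive section over
$A_k^{\cL}(M)$. Its image equals $A_k^{\cL}(M)$ if $M$ is rationally Pontryagin-trivial or $\pi_1M$ satisfies the Novikov conjecture.
\end{enumerate}
\end{theorem}

The space $A_n(M)$ is nonzero exactly when $M$ is rationally Pontryagin-trivial (Lemma~\ref{lem:frame}).
Thus McDuff's top class on $\bar B\cG$ is nonzero if and only if $M$ is rationally Pontryagin-trivial and is not an
even-dimensional rational homology sphere. If $\pi_1M$ satisfies the Novikov conjecture, then $P_{\cL}=0$ in every
case not covered by Theorems~\ref{thm:odd} and~\ref{thm:even}. This applies to word-hyperbolic groups \cite{CM} and linear
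groups \cite{GHW}; for nonpositively curved $M$ it was proved in \cite[\S3.3]{Nosaka}.
The Novikov conjecture is used only for the upper bound in (b), and we have not removed it there.

The obstruction to an irrational period is a Whitehead product, as \cite[Lemma~4.1, Proposition~4.12]{Nosaka} shows for $n=3$.
Let $F$ be the classifying space of framed volume-preserving Haefliger structures of codimension $n$.
The transverse volume identifies $\pi_nF$ with $\R$.

\begin{theorem}[Whitehead products]\label{thm:wh}
For $n\ge3$ and all $a,b\in\R=\pi_nF$, we have $[a,b]=[1,ab]$ in $\pi_{2n-1}F$. For odd $n$ all these products vanish.
\end{theorem}

A priori the product is only biadditive. Invariants with values in $\R\otimes_\Q\R$ of this kind were introduced by
Morita \cite{Morita}. For piecewise linear foliations see Tsuboi \cite{Tsuboi}, and for area-preserving ones see
Kotschick--Morita \cite{KM} and Nariman \cite{Nariman}. Our proof places the digits of $a$ in infinitely many disjoint slabs,
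on which we use exponentially small shears. A single diffeomorphism shifts the slabs, as in Mather's infinite repetition
trick \cite{Mather}.

Section~\ref{sec:upper} recalls McDuff's comparison theorem and proves the upper bounds in Theorem~\ref{thm:all}.
Section~\ref{sec:models} constructs a space of sections whose integral homology is uniquely divisible, which is the source of additivity.
Section~\ref{sec:wh} proves Theorem~\ref{thm:wh}, and Section~\ref{sec:proofs} deduces the other three theorems.
Section~\ref{sec:examples} gives examples. It also shows that on a rational homology sphere the period cannot be changed by a smooth
deformation of the flat bundle.

\medskip
\noindent\textbf{Notation and standing assumptions.} Throughout, $n\ge3$, and $M$ is not assumed aspherical unless we say so.
Spaces are replaced by CW models and maps by fibrations when necessary. We write $X_\Q$ for the rationalization of a
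simply connected space $X$. Tensor and exterior powers of abstract vector spaces are taken over $\Q$ in Sections~\ref{sec:models}--\ref{sec:proofs}.

\section{The comparison map and the upper bound}\label{sec:upper}

We first record the results of McDuff that we need. We then bound the periods by means of a Bott connection.

\subsection{Haefliger structures and the section space}

Let $E$ be the classifying space of the \'etale groupoid of germs of volume-preserving diffeomorphisms of $\R^n$, and put
$B=B\SL_n(\R)\simeq B\SO(n)$. The derivative gives a fibration $F\to E\xrightarrow{\nu}B$.
Let $u\in H^n(E;\R)$ be the universal transverse volume class. We also write $u$ for its pullbacks.
By \cite[p.~609, Corollary~1.3]{McDuffI} and \cite[p.~382]{Hurder},
\begin{equation}\label{eq:lowF}
 F\text{ is $(n-1)$-connected},\qquad u:\pi_nF\xrightarrow{\ \cong\ }\R,\qquad\pi_{n+1}F=0 .
\end{equation}
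The form $v$ determines a lift $\sigma_0:M\to E$ of the classifying map $\tau_M:M\to B$ of $TM$, with $\sigma_0^*u=[v]$.
Let $\cS_M$ be the component of $\sigma_0$ in the space of lifts of $\tau_M$, with universal cover $\widetilde{\cS}_M$ and
evaluation map $\ev:\cS_M\times M\to E$. The horizontal foliation of the flat bundle defines maps
\begin{equation}\label{eq:mcduff}
 \bar B\cG\longrightarrow\cS_M,\qquad\bar B\cH\longrightarrow\widetilde{\cS}_M ,
\end{equation}
under which $\ev^*u$ pulls back to the transverse volume class. McDuff proved that both maps induce isomorphisms on integral homology
\cite[Theorem~1]{McDuffIII}.

In the centerless aspherical case, the fiber homotopy trivialization over $B\cL^\delta$ pulls back, up to homotopy, to the product structure
over $\bar B\cL$ \cite[proof of Proposition~1.1]{Nosaka}. This is why $\bar\Phi_k$ factors through $\Phi_k$.

\subsection{The frame bundle and the Pontryagin classes}

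Let $Q\to M$ be the oriented orthonormal frame bundle of $TM\oplus\R^{n+1}$, with group $\SO(2n+1)$. Fix a metric connection $\nabla$ on $TM$.
By Chevalley's theorem \cite[Chapter~IX]{GHV}, the map $H^*(M;\R)\to H^*(Q;\R)$ is the map induced by the inclusion
\begin{equation}\label{eq:koszul}
 \Omega^*(M)\subset\Omega^*(M)\otimes\Lambda(y_1,\ldots,y_n),\qquad\deg y_j=4j-1,\quad dy_j=p_j(\nabla).
\end{equation}
We use Serre's theorem that the rational homology of any space is spanned by images of fundamental classes of closed stably
parallelizable manifolds.

\begin{lemma}\label{lem:frame}
The space $A_k(M)$ is the image of $H_k(Q;\R)$ in $H_k(M;\R)$. It is spanned by classes $f_*[N]$ for which both $TN$ and $f^*TM$ are
stably trivial. If $M$ is rationally Pontryagin-trivial, then $A_k(M)=H_k(M;\R)$ for all $k$. Otherwise $A_n(M)=0$.
\end{lemma}

\begin{proof}
For $k\le n$, a map $f:N^k\to M$ lifts to $Q$ if and only if $f^*TM$ is stably trivial. Serre's theorem for $Q$ gives the first two assertions.
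If all the forms $p_j(\nabla)$ are exact, sending $y_j$ to a primitive defines a retraction of \eqref{eq:koszul}.
Then $H^*(M;\R)\to H^*(Q;\R)$ is injective, and the map on homology is onto. If $A_n(M)\ne0$, some map $f$ of nonzero degree has $f^*TM$ stably trivial.
Such a map is injective on rational cohomology, so the rational Pontryagin classes of $M$ vanish.
\end{proof}

We say that a group $\Gamma$ satisfies the Novikov conjecture if, for every closed oriented smooth manifold $X$, every map $\phi:X\to B\Gamma$ and
every $\eta\in H^*(B\Gamma;\Q)$, the number $\langle L(TX)\phi^*\eta,[X]\rangle$ is an oriented homotopy invariant of $(X,\phi)$.
Here $L$ is the Hirzebruch class.

The following proposition extends the vanishing arguments of \cite[Propositions~3.4, 3.10]{Nosaka}. The integration of leafwise secondary forms against
the transverse volume is as in Hurder \cite{Hurder}.

\begin{proposition}[The upper bound]\label{prop:upper}
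We have $\im\bar\Phi_k\subseteq A_k^{\cL}(M)$. In the centerless aspherical case, $\im\Phi_k\subseteq A_k^{\cL}(M)$ if $M$ is
rationally Pontryagin-trivial or $\pi_1M$ satisfies the Novikov conjecture.
\end{proposition}

\begin{proof}
By \eqref{eq:mcduff}, $H_1(\bar B\cH;\Z)=0$. Since $\cH$ is path connected, $\pi_1\bar B\cH\to\cH^\delta$ is onto, so $H_1(B\cH^\delta;\Z)=0$ too.
This settles case (E1). In case (E2), let $\Theta_j$ be the component of $\Theta$ of base degree $j$, and write $\Theta_n=\xi\times1$.
A transverse volume form has square zero. The part of $\Theta^2=0$ of bidegree $(n,n)$ reads
\[
 2\,\xi\times[v]+\sum_{0<j<n}\Theta_j\Theta_{n-j}=0 .
\]
By Poincar\'e duality $\Theta_j=0$ for $j_{\cL}\le j\le n-j_{\cL}$, and $\Theta_1=0$ when $\cL=\cH$. Hence $\xi=0$.

It remains to show that the periods lie in $A_k(M)$. If $M$ is rationally Pontryagin-trivial, this follows from Lemma~\ref{lem:frame}.
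In general it suffices to consider a class $z$ represented by a closed oriented $k$-manifold $N$. We then have a smooth flat bundle $\pi:X\to N$ with
transverse volume form $\omega$, and a smooth map $r:X\to M$ such that $(\pi,r)$ is a fiber homotopy equivalence. The pairing of $\eta\in H^k(M;\R)$ with the period of $z$ is
$\int_X\omega\wedge r^*\eta$. We claim that the vertical tangent bundle $T_vX$ satisfies
\begin{equation}\label{eq:vertical}
 p_j(T_vX)=r^*p_j(TM)\quad\text{in }H^{4j}(X;\Q).
\end{equation}
Over $\bar B\cL$ this is clear, since the bundle is a product. Over $B\cL^\delta$, assume the Novikov conjecture.
Let $g:N'\to N$ be a smooth map from a closed oriented stably parallelizable manifold, and put $X'=g^*X$.
Then $L(TX')=L(T_vX')$, and $X'$ is oriented homotopy equivalent to $N'\times M$ over $M=B\pi_1M$. Comparing higher signatures and identifying $X$ with $N\times M$ by $(\pi,r)$, we obtain
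\[
 \bigl\langle\bigl(L(T_vX)-r^*L(TM)\bigr)\,r^*\eta',\ g_*[N']\times[M]\bigr\rangle=0\qquad(\eta'\in H^*(M;\Q)).
\]
By Serre's theorem and Poincar\'e duality on $M$, this gives $L(T_vX)=r^*L(TM)$, and hence \eqref{eq:vertical}.

Let $I\subset\Omega^*(X)$ be the differential ideal of forms that vanish on the horizontal leaves, so that $\omega\wedge I=0$.
A Bott connection on $T_vX$ is flat along the leaves, so its Pontryagin forms lie in $I$. By \eqref{eq:vertical} there are forms $h_j$ with
$dh_j\equiv r^*p_j(\nabla)$ modulo $I$. Thus $r^*$ and $y_j\mapsto h_j$ define a map of differential algebras from the larger algebra in \eqref{eq:koszul} to $\Omega^*(X)/I$.
If a closed $k$-form $\eta$ becomes exact on $Q$, then $r^*\eta$ is therefore exact modulo $I$, and $\int_X\omega\wedge r^*\eta=0$.
So the period of $z$ annihilates the kernel of $H^k(M;\R)\to H^k(Q;\R)$. By Lemma~\ref{lem:frame} it lies in $A_k(M)$.
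\end{proof}

\section{A section space with divisible homology}\label{sec:models}

We replace $F$ by a rational space $R$ that maps \emph{into} $F$. The resulting space of sections maps into $\cS_M$, and its integral homology groups in positive degrees
are rational vector spaces. This is a variant of the use of rational mapping spaces in \cite[\S3.1]{Nosaka}.

\subsection{The fiber of completion}

For a simply connected space $X$, let $X\to\widehat X$ be the product of its Bousfield--Kan completions at all primes.
We use the following standard facts, none of which requires finite type \cite[Chapter~VI]{BK}, \cite[Chapters~10, 11, 13]{MayPonto}.
\begin{itemize}
\item[(C1)] Completion preserves fiber sequences of simply connected spaces, and there are exact sequences
$0\to\Ext(\Q/\Z,\pi_jX)\to\pi_j\widehat X\to\Hom(\Q/\Z,\pi_{j-1}X)\to0$.
\item[(C2)] If $W\to W'$ is an isomorphism on $H_*(-;\Z/p)$ for every prime $p$, then $\Map(W',\widehat X)\to\Map(W,\widehat X)$ is a weak equivalence.
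\item[(C3)] The homotopy groups of the fiber of $X\to\widehat X$ are $\Q$-vector spaces. This is the arithmetic square theorem.
\end{itemize}
Let $R$ be the homotopy fiber of $F\to\widehat F$. By \eqref{eq:lowF} and (C1), the space $\widehat F$ is $(n+1)$-connected.
Hence $R$ is an $(n-1)$-connected rational space, and $u$ identifies $\pi_nR$ with $\R$.

Let $D$ be the homotopy pullback of $B\to\widehat B\leftarrow\widehat E$. Then $\nu$ factors as $E\to D\to B$, where the second map has fiber $\widehat F$
and the first has fiber $R$. Since $R$ is rational, the rationalization
\[
 \varrho:E_\Q\longrightarrow D_\Q
\]
also has fiber $R$, and $E\to D$ is its homotopy pullback. We regard $u$ as a class on $E_\Q$. Let $\delta_M:M\to D_\Q$ be the image of $\sigma_0$.

The fiber of $D_\Q\to B_\Q$ is $(n+1)$-connected, and $B_\Q$ is a product of Eilenberg--Mac Lane spaces. Homotopy classes of maps from an $n$-dimensional complex to $D_\Q$ are
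therefore classified by their rational Pontryagin classes and, for even $n$, their rational Euler class.
Let $\delta_S:S^n\to D_\Q$ be constant for odd $n$. For even $n$, let it have Euler number $1$ and zero Pontryagin classes. We obtain the following.

\begin{lemma}\label{lem:sphere}
Let $X$ be a closed connected oriented $n$-manifold, and let $X\to D$ have zero rational Pontryagin classes. Its composite with $D\to D_\Q$ is homotopic to $\delta_S\circ c$
for some $c:X\to S^n$. For even $n$, the degree of $c$ is the Euler number.\qed
\end{lemma}

\subsection{From individual families to additive sections}

Let $Y$ be a connected finite complex. We call $\Theta\in H^n(Y\times M;\R)$ \emph{realizable} if it restricts to $[v]$ on $M$ and $\Theta=\lambda^*u$ for a map
$\lambda:Y\times M\to E_\Q$ with $\varrho\lambda\simeq\delta_M\pr_M$.

\begin{proposition}\label{prop:additive}
Let $A\subseteq H_k(M;\R)$ be the rational span of a collection of elements $\Phi_k^\Theta(z)$, where each $\Theta$ is a realizable class on some $Y\times M$.
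Then $\bar\Phi_k$ has an additive section $A\to H_k(\bar B\cG;\Z)$. If all the spaces $Y$ are simply connected, it has an additive section $A\to H_k(\bar B\cH;\Z)$.
\end{proposition}

\begin{proof}
Let $\cR_M$ be the component of $\sigma_0$ in the space of lifts of $\delta_M$ along $\varrho$. By the pullback square, it is equivalent to a component of the space of lifts of $M\to D$ to $E$.
So there is a map $\cR_M\to\cS_M$ compatible with the classes $\ev^*u$.

Two lifts of $\delta_M$ lie in the same component if and only if their difference class in $H^n(M;\pi_nR)=H^n(M;\R)$ vanishes. This class is the difference of the two pullbacks of $u$.
Consequently every realizable class is pulled back from $\ev^*u$ by a map $Y\to\cR_M$. If $Y$ is simply connected, this map lifts to the universal cover $\widetilde{\cR}_M$.

The Moore--Postnikov tower of $\varrho$ consists of principal fibrations with fibers $K(\pi_jR,j)$, $j\ge n$.
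It exhibits $\cR_M$ as the limit of a tower of fibrations. The first stage is a component of $\Map(M,K(\R,n))$, and the later fibers are
\[
 \Map(M,K(\pi_jR,j))\simeq\prod_lK\bigl(H^{j-l}(M;\pi_jR),l\bigr)\qquad(j>n).
\]
These are connected products of Eilenberg--Mac Lane spaces of $\Q$-vector spaces, and their connectivity tends to infinity.
By the Serre spectral sequence, $\cR_M$ has the $\Z/p$-homology of a point for every $p$. By the homotopy exact sequences, $\pi_l\cR_M$ is a $\Q$-vector space for $l\ge2$.
It follows that $H_k(\cR_M;\Z)$ and $H_k(\widetilde{\cR}_M;\Z)$ are $\Q$-vector spaces for $k\ge1$.

The homomorphism \eqref{eq:Phi} on $H_k(\cR_M;\Z)$ is thus $\Q$-linear, and its image contains $A$. Choose a linear section over $A$, push it to $\cS_M$, and apply \eqref{eq:mcduff}.
For $\cH$, use $\widetilde{\cR}_M\to\widetilde{\cS}_M$ in the same way.
\end{proof}

We shall also use two forms of the classical duality between Whitehead products and cup products; see \cite[\S13]{FHT}.
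\begin{itemize}
\item[(W1)] Let $Z$ be $(n-1)$-connected and $z\in H_{2n}(Z;\Q)$. If the diagonal of $z$ has component $\sum a_l\otimes b_l$ in
$H_n(Z;\Q)^{\otimes2}=(\pi_nZ\otimes\Q)^{\otimes2}$, then $\sum[a_l,b_l]=0$ in $\pi_{2n-1}Z\otimes\Q$.
\item[(W2)] Let $L$ be a finite wedge of rational $n$-spheres, with generators $\iota_j\in\pi_nL$ and dual classes $\theta_j\in H^n(L;\Q)$.
Every $\gamma\in\pi_{2n-1}L$ equals $\pm\frac12\sum_{j,l}\langle\theta_j\theta_l,[e^{2n}]\rangle[\iota_j,\iota_l]$, where the cup products are taken in $L\cup_\gamma e^{2n}$.
\end{itemize}

\section{Whitehead products and infinite repetition}\label{sec:wh}

We prove the following refinement of Theorem~\ref{thm:wh}.

\begin{theorem}\label{thm:whR}
For all $a,b\in\R=\pi_nR$, we have $[a,b]=[1,ab]$ in $\pi_{2n-1}R$.
\end{theorem}

Put $q=n-1\ge2$. Write $\langle a\rangle\in H_q(\Omega R;\Q)$ for the class corresponding to $a\in\pi_nR$. Using the Pontryagin product, put
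\begin{equation}\label{eq:C0}
 C_0(a,b)=\langle a\rangle\langle b\rangle-(-1)^q\langle b\rangle\langle a\rangle\in H_{2q}(\Omega R;\Q).
\end{equation}
Since $R$ is rational, the Hurewicz map $\pi_{2n-1}R=\pi_{2q}\Omega R\to H_{2q}(\Omega R;\Q)$ is injective \cite[Appendix]{MilnorMoore}.
It sends $[a,b]$ to $C_0(a,b)$, up to a sign depending only on $n$ \cite{Samelson}. We must therefore prove that $C_0(a,b)=C_0(1,ab)$.
To do so we extend $C_0$ from numbers to exponentially decreasing sequences.

\subsection{Shears and the loop space}

Let $\fa$ be the algebra of smooth functions $f:\R\to\R$ for which there is an $\epsilon>0$ with $f^{(j)}(y)=O(e^{-\epsilon|y|})$ for every $j\ge0$.
Regard $\cA=\fa^q$ as a discrete $\Q$-vector space, so that $H_*(B\cA;\Q)=\bigwedge^*\cA$. Let $e_1,\ldots,e_q$ be the standard basis of $\R^q$.
Call an increasing diffeomorphism $t$ of $\R$ \emph{admissible} if $t(y)=y+1$ or $t-\mathrm{id}\in\fa$. For such $t$, write $t^*f=t'\cdot(f\circ t)$.

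\begin{proposition}\label{prop:beta}
There is a $\Q$-linear map $\beta:\bigwedge^*\cA\to H_*(\Omega R;\Q)$ of degree zero with the following properties.
\begin{enumerate}
\item[(a)] It is invariant under the following transformations of $\cA$:
\begin{align}
 (f_1,\ldots,f_q)&\longmapsto(f_1,\ldots,f_q)+cf_1e_l&&(c\in\fa,\ 2\le l\le q),\label{eq:elem}\\
 (f_1,\ldots,f_q)&\longmapsto(t^*f_1,\,f_2\circ t,\ldots,f_q\circ t)&&(t\text{ admissible}).\label{eq:reparam}
\end{align}
\item[(b)] Let $\cA_-$ and $\cA_+$ consist of the elements with compact support in $(-\infty,y_0)$ and $(y_0,\infty)$, respectively.
Then $\beta(\zeta_-\wedge\zeta_+)=\beta(\zeta_-)\beta(\zeta_+)$ for $\zeta_\pm\in\bigwedge^*\cA_\pm$.
\item[(c)] We have $\beta(f_1e_1\wedge\cdots\wedge f_qe_q)=\pm\bigl\langle\int f_1\cdots f_q\,dy\bigr\rangle$, with a sign depending only on $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
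\emph{A map to the loop space.}
Use coordinates $(x,z_1,\ldots,z_q)$ on $\R^n$. Let $\Gamma^{\triangle}$ be the groupoid of germs of volume-preserving diffeomorphisms whose Jacobian matrices are lower triangular with positive diagonal.
These matrices form a contractible group, so $B\Gamma^\triangle\to E$ lifts to $F$. Fix a lift.
Let $K$ be the discrete group of diffeomorphisms of $\R^n$ that have all their germs in $\Gamma^\triangle$ and equal the identity for $|x|\ge2$. Taking germs gives a map
\[
 \kappa:EK\times_K\R^n\longrightarrow B\Gamma^\triangle\longrightarrow F .
\]
The fixed points $o_\pm=(\pm3,0)$ define two sections of $EK\times_K\R^n\to BK$. All germs at $o_\pm$ are trivial, so $\kappa$ is constant on each section.
As $\R^n$ is contractible, there is a homotopy through sections from the first to the second, unique up to homotopy relative to its ends.
Compose it with $\kappa$, and close up the resulting paths by the image of the segment from $o_+$ to $o_-$ in one fiber. This defines a map $\mathsf b:BK\to\Omega F$.

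Let $K_-$ and $K_+$ be the subgroups supported in $\{x<x_0\}$ and $\{x>x_0\}$, where $|x_0|<2$. Over $BK_-\times BK_+$ we can choose the homotopy in two stages.
The first runs from $o_-$ to $(x_0,0)$ inside $\{x\le x_0\}$ and is pulled back from $BK_-$. The second runs from $(x_0,0)$ to $o_+$ inside $\{x\ge x_0\}$ and is pulled back from $BK_+$.
The group $K_+$ has trivial germs on the first half-space, and $K_-$ on the second. Hence the restriction of $\mathsf b$ to $BK_-\times BK_+$ is homotopic to the loop product of its restrictions to the two factors.

\emph{The embedding of $\cA$.}
Choose an increasing diffeomorphism $\psi:(-1,1)\to\R$ equal to $1/(1-x)$ near $1$ and to $-1/(1+x)$ near $-1$. On the slab $|x|<1$, use the volume-preserving coordinates
\[
 y=\psi(x),\qquad w_1=z_1/\psi'(x),\qquad w_l=z_l\quad(l\ge2).
\]
If $f\in\fa$, then $f\circ\psi$, multiplied by any integer power of $\psi'$, vanishes to infinite order at $x=\pm1$. Therefore the maps
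\[
 (y,w)\mapsto(y,w+f(y))\quad(f\in\cA),\qquad(y,w)\mapsto(y,w+c(y)w_1e_l)\quad(c\in\fa,\ l\ge2)
\]
extend by the identity to elements of $K$. The first family embeds $\cA$ in $K$. Conjugation by the second induces \eqref{eq:elem}.

Let $t$ be admissible, and put $\bar t=\psi^{-1}t\psi$. Near $x=1$, in the coordinate $s=1-x$, this map is $s\mapsto s/(1+s)$ if $t(y)=y+1$.
It is $s\mapsto s/(1+s\,h(1/s))$ if $t=\mathrm{id}+h$ with $h\in\fa$. In both cases it is smooth up to $s=0$, with derivative $1$ there. The same holds at $x=-1$.
So $\bar t$ extends to a diffeomorphism of $\R$ that is the identity for $|x|\ge2$. The map
\[
 (x,z)\longmapsto\bigl(\bar t(x),\,z_1/\bar t'(x),\,z_2,\ldots,z_q\bigr)
\]
belongs to $K$. On the slab it reads $(y,w)\mapsto(t(y),w_1/t'(y),w_2,\ldots,w_q)$, and conjugation by its inverse induces \eqref{eq:reparam}.

\emph{The lift to $R$.}
If $\cA'$ is a $\Q$-vector space, then $B\cA'$ has the $\Z/p$-homology of a point for every $p$. By (C2), $\Map_*(B\cA',\widehat F)$ is weakly contractible. Hence
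\begin{equation}\label{eq:unique}
 [B\cA',\Omega R]\longrightarrow[B\cA',\Omega F]\quad\text{is bijective.}
\end{equation}
Both loop spaces are simply connected, so base points do not matter. Let $\beta$ be induced by the lift of $\mathsf b|_{B\cA}$.
Inner automorphisms of $K$ induce self-maps of $BK$ homotopic to the identity, so \eqref{eq:unique} gives (a).
The product decomposition above, and \eqref{eq:unique} for $\cA_-\oplus\cA_+$, give (b).

For (c), write the shear $f_le_l$ as $z\mapsto z+\bar f_l(x)e_l$. The $\Z^q$-equivariant map
\[
 \R^q\times[-3,3]\longrightarrow\R^n,\qquad(\theta,x)\longmapsto\bigl(x,\theta_1\bar f_1(x),\ldots,\theta_q\bar f_q(x)\bigr)
\]
is a homotopy between the two sections over the torus $B\Z^q$. It pulls the volume form back to $\bar f_1\cdots\bar f_q\,dx\wedge d\theta_1\wedge\cdots\wedge d\theta_q$,
and $\int\bar f_1\cdots\bar f_q\,dx=\int f_1\cdots f_q\,dy$.
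\end{proof}

\subsection{A pairing of separated functions}

Call $f,g\in\fa$ \emph{separated} if their supports are at positive distance from each other. The supports may interlace infinitely often.

\begin{lemma}\label{lem:T}
There are elements $T(f,g)\in H_{2q}(\Omega R;\Q)$, defined for separated $f,g\in\fa$, with the following properties.
\begin{enumerate}
\item[(a)] $T$ is additive in each variable, and $T(g,f)=(-1)^qT(f,g)$.
\item[(b)] $T(t^*f,t^*g)=T(f,g)$ for admissible $t$.
\item[(c)] If $f$ and $g$ have compact supports, and that of $f$ lies to the left of that of $g$, then $T(f,g)=\langle\int f\rangle\langle\int g\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $U\subseteq\R$, let $\fa(U)$ be the ideal of functions whose support is at positive distance from $\R\setminus U$.
Given finitely many elements $f$ of $\fa(U)$, choose a smooth function $\chi$, bounded with all its derivatives, that equals $1$ on their supports and has support at positive distance from $\R\setminus U$.
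Put $\rho(y)=1/\cosh(\epsilon y)$, with $\epsilon>0$ small. Then $\chi\rho\in\fa(U)$, and each of the given elements factors as
\begin{equation}\label{eq:factor}
 f=(\chi\rho)^j\cdot(f/\rho^j),\qquad f/\rho^j\in\fa(U)\qquad(1\le j\le q).
\end{equation}

Let $U$ and $U'$ be disjoint. For $f_1,\ldots,f_q\in\fa(U)$ and $g_1,\ldots,g_q\in\fa(U')$, consider
\begin{equation}\label{eq:symbol}
 \beta(f_1e_1\wedge\cdots\wedge f_qe_q\wedge g_1e_1\wedge\cdots\wedge g_qe_q).
\end{equation}
We claim that it depends only on the products $f_1\cdots f_q$ and $g_1\cdots g_q$, and additively on each.

Fix $l\ge2$ and all entries other than $f_1$ and $f_l$. Write $\{a,b\}$ for the value of \eqref{eq:symbol} when $f_1=a$ and $f_l=b$.
For $a,b,c\in\fa(U)$, let $\zeta$ be the wedge obtained by putting $ae_1$ in position $1$ and $be_1$ in position $l$.
Let $\varepsilon_c$ be the transformation \eqref{eq:elem}. It fixes all the other factors of $\zeta$, because $cg_1=0$. Hence
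\[
 0=\tfrac12\,\beta(\varepsilon_c\zeta-\varepsilon_{-c}\zeta)=\{a,bc\}-\{b,ac\}.
\]
Using this twice, we get $\{ab,cd\}=\{c,abd\}=\{a,bcd\}$ for $a,b,c,d\in\fa(U)$.
By \eqref{eq:factor}, every $h\in\fa(U)$ has the form $cd$. So $\{ab,h\}=\{a,bh\}$ for all $a,b,h\in\fa(U)$.

Now write $f_l=(f_l/\rho)\cdot\chi\rho$ for each $l\ge2$, and move the first factor to position $1$. This shows that \eqref{eq:symbol} is unchanged if $(f_1,\ldots,f_q)$ is replaced by
\[
 (f_1\cdots f_q/\rho^{\,q-1},\ \chi\rho,\ldots,\chi\rho).
\]
The same $\chi$ and $\rho$ serve for any finite number of tuples. This proves the claim for the $f_j$, and the argument for the $g_j$ is the same.

Given separated $f$ and $g$, choose disjoint $U,U'$ with $f\in\fa(U)$ and $g\in\fa(U')$. By \eqref{eq:factor} we can write $f=f_1\cdots f_q$ and $g=g_1\cdots g_q$ within these ideals.
Define $T(f,g)$ by \eqref{eq:symbol}. Two choices of $(U,U')$ give the same value, as one sees by factoring within their intersections.
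Property (a) is now clear. Admissible maps are bi-Lipschitz, and \eqref{eq:reparam} replaces the product $f$ by $t^*f$, which gives (b).
For (c), choose compactly supported factors and apply Proposition~\ref{prop:beta}(b),(c).
\end{proof}

\subsection{Sequences and digits}

Let $\mathfrak s$ be the space of real sequences $\ba=(a_j)_{j\in\Z}$ with $a_j=O(e^{-\epsilon|j|})$ for some $\epsilon>0$.
Choose smooth functions $\phi_0$ and $\phi_1$ of integral one, with compact supports in $(\frac15,\frac25)$ and $(\frac35,\frac45)$, respectively. For $\ba,\bb\in\mathfrak s$, put
\[
 \ba^{(m)}(y)=\sum_ja_j\phi_m(y-j)\in\fa\quad(m=0,1),\qquad
 C(\ba,\bb)=T(\ba^{(0)},\bb^{(1)})-T(\ba^{(1)},\bb^{(0)}).
\]
The form $C$ is $\Q$-bilinear. By Lemma~\ref{lem:T}(b), it is invariant under a simultaneous shift of both sequences.
If both sequences are supported at $j=0$, then $C(\ba,\bb)=C_0(a_0,b_0)$, by Lemma~\ref{lem:T}(a),(c) and \eqref{eq:C0}.

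\begin{lemma}\label{lem:orth}
If $a_jb_j=0$ for every $j$, then $C(\ba,\bb)=0$.
\end{lemma}

\begin{proof}
Let $J=\{j:a_j\ne0\}$, and let $g$ be $\bb^{(0)}$ or $\bb^{(1)}$. We show that $T(\ba^{(0)},g)=T(\ba^{(1)},g)$ by a one-dimensional form of Moser's trick.
The function $\phi(y)=\int_{-\infty}^y(\phi_0-\phi_1)$ has compact support in $(\frac15,\frac45)$. Choose $\chi\in C_c^\infty(0,1)$ equal to $1$ on $[\frac15,\frac45]$, and put
\[
 f(y)=N\sum_{j\in J}e^{-\epsilon|j|}\chi(y-j),\qquad
 t(y)=y+\frac1N\sum_{j\in J}e^{\epsilon|j|}a_j\,\phi(y-j).
\]
For small $\epsilon>0$, both $f$ and $t-\mathrm{id}$ lie in $\fa$. For large $N$ we have $t'\ge\frac12$, so $t$ is admissible.
The map $t$ preserves each interval $j+[\frac15,\frac45]$ with $j\in J$ and is the identity elsewhere. On each of these intervals $f$ is constant and $g$ is zero. Therefore
\[
 t^*f=t'f=f+\ba^{(0)}-\ba^{(1)},\qquad t^*g=g .
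\]
The functions $f$, $\ba^{(0)}$ and $\ba^{(1)}$ are all separated from $g$. Lemma~\ref{lem:T}(a),(b) now gives $T(\ba^{(0)},g)=T(\ba^{(1)},g)$.
The same argument applies with $\ba$ and $\bb$ interchanged. Thus
$T(\ba^{(0)},\bb^{(1)})=T(\ba^{(1)},\bb^{(1)})=T(\ba^{(1)},\bb^{(0)})$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:whR} and~\ref{thm:wh}]
In this proof all sequences vanish for $j<0$. Define $S\ba$ by $(S\ba)_j=a_{j+1}$ for $j\ge0$. Lemma~\ref{lem:orth} and shift invariance give
\begin{equation}\label{eq:swindle}
 C_0(a_0,b_0)=C(\ba,\bb)-C(S\ba,S\bb).
\end{equation}
Both sides of the identity $C_0(a,b)=C_0(1,ab)$ are additive in $a$, so we may assume $0\le a\le1$.
Write $a=\sum_{j\ge0}d_j4^{-j}$ with $d_j\in\{0,1,2,3\}$, and put $\bd=(d_j)$. Define $\bh,\br\in\mathfrak s$ by
\[
 h_j=2^{-j},\qquad r_j=2^j\sum_{l\ge j}d_l4^{-l}\le4\cdot2^{-j}\qquad(j\ge0).
\]
Then $h_0=1$, $r_0=a$, $S\bh=\frac12\bh$, and $\br-\frac12S\br$ is the termwise product $\bd\bh$. By \eqref{eq:swindle} and $\Q$-bilinearity,
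\begin{align*}
 C_0(a,b)&=C(\br,b\bh)-C(S\br,\tfrac12b\bh)=C(\bd\bh,b\bh),\\
 C_0(1,ab)&=C(\bh,b\br)-C(\tfrac12\bh,bS\br)=C(\bh,b\,\bd\bh).
\end{align*}
Let $\bh_m$ agree with $\bh$ where $d_j=m$ and vanish elsewhere. By Lemma~\ref{lem:orth}, both right-hand sides equal $\sum_{m=0}^3m\,C(\bh_m,b\bh_m)$.
This proves Theorem~\ref{thm:whR}. Its image under $R\to F$ is the identity of Theorem~\ref{thm:wh}.
For odd $n$, graded symmetry gives $[a,b]=-[b,a]=-[1,ab]=-[a,b]$. Since $\pi_{2n-1}R$ is torsion-free, $[a,b]$ vanishes in $R$, and hence in $F$.
\end{proof}

\section{The period theorems in all degrees}\label{sec:proofs}

By Proposition~\ref{prop:additive}, it remains to construct enough realizable classes. In the top degree we show that the square of the class is the only obstruction.
In lower degrees we modify the reference section along a framed submanifold.

\subsection{The top degree}

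Let $Z\to S^n$ be the pullback of $\varrho$ along $\delta_S$. Its fiber $R$ is $(n-1)$-connected, so it has a based section $\sigma$.
After changing $\sigma$ by an element of $\pi_nR$, we may assume $\sigma^*u=0$. The space $Z$ is $(n-1)$-connected, and $\pi_jZ=\pi_jS^n\oplus\pi_jR$.

\begin{lemma}\label{lem:euler}
For every $a\in\pi_nR$, we have $[\sigma,a]=0$ in $\pi_{2n-1}Z$.
\end{lemma}

\begin{proof}
For odd $n$ we have $Z=S^n\times R$, and the assertion is clear. Let $n$ be even. We may assume $a>0$.
The product lies in the torsion-free summand $\pi_{2n-1}R$, so it is enough to show that it vanishes rationally.

The integral Euler class of the discrete group $\SL_2(\Q)$ is nonzero, because its restriction to $\{\pm1\}$ is nonzero.
Since $\SL_2(\Q)$ is perfect, this class is nonzero on $H_2(B\SL_2(\Q);\Z)$. So some closed oriented surface carries a flat $\SL_2(\Q)$-bundle with nonzero Euler number.
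The product $X$ of $n/2$ copies of this surface carries a flat $\SL_n(\Q)$-bundle with nonzero Euler number. Its rational Pontryagin classes vanish by flatness.

Let $\pi:W\to X$ be the pullback of $B(\Q^n\rtimes\SL_n(\Q))\to B\SL_n(\Q)$. Let $(w,g)\in\Q^n\rtimes\SL_n(\Q)$ act on $\R^n$ by $z\mapsto gz+a^{1/n}w$.
This action defines a map $\lambda:W\to E$ with $\lambda^*u=a\,u_0$, where $u_0$ is the class obtained for $a=1$.
The class $u_0$ is rational, since it is represented by the volumes of affine simplices with rational vertices. It is nonzero on the fiber $B\Q^n$, and $u_0^2=0$ because it is a transverse volume class.

The map $\nu\lambda$ factors through $\pi$. The fiber $B\Q^n$ has the $\Z/p$-homology of a point, so $\pi$ is a $\Z/p$-homology isomorphism for every $p$.
Apply (C2) to $\widehat E$ and $\widehat B$. It shows that the space of lifts of $X\to B$ to $D$ is equivalent to the space of lifts of $W\to B$ to $D$.
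Thus $W\to E\to D$ also factors through $\pi$ up to homotopy. By Lemma~\ref{lem:sphere}, $\lambda$ induces a map $\lambda':W\to Z$ over $c\pi$, where $c:X\to S^n$ has nonzero degree.

Let $x\in H^n(W;\Q)$ be the pullback of the generator of $H^n(S^n;\Z)$. Then $x^2=0$, and $xu_0\ne0$ by the Serre spectral sequence of $\pi$.
Choose $z\in H_{2n}(W;\Q)$ with $\langle xu_0,z\rangle=1$. On $H_n(W;\Q)$, the map $\lambda'_*$ is $\gamma\mapsto\langle x,\gamma\rangle\sigma+\langle u_0,\gamma\rangle a$.
So the diagonal of $\lambda'_*z$ has component $\sigma\otimes a+a\otimes\sigma$ in bidegree $(n,n)$. By (W1), $2[\sigma,a]=0$ rationally.
\end{proof}

\begin{proposition}[Realization of square-zero classes]\label{prop:top}
Let $M$ be rationally Pontryagin-trivial, and let $Y$ be a closed connected oriented $n$-manifold.
Every $\Theta\in H^n(Y\times M;\R)$ that restricts to $[v]$ on $M$ and satisfies $\Theta^2=0$ is realizable.
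\end{proposition}

\begin{proof}
Put $X=Y\times M$. By Lemma~\ref{lem:sphere}, $\delta_M\pr_M\simeq\delta_Sc$ for some $c:X\to S^n$. We may assume that $c$ sends a closed $2n$-disc $\Delta\subset X$ to the base point.
It suffices to lift $c$ to a map $\lambda:X\to Z$ with $\lambda^*u=\Theta$. Let $X_0$ be the complement of the interior of $\Delta$.
It has the homotopy type of a complex of dimension at most $2n-1$, and restriction from $X$ to $X_0$ is injective on $H^n$.

Write $\Theta=\sum_{j=1}^ma_j\theta_j$ with $a_j\in\R$ and $\theta_j\in H^n(X;\Q)$. Let $L$ be a wedge of $m$ rational $n$-spheres.
The map $L\to K(\Q^m,n)$ is an isomorphism on integral homology below degree $2n$, so it is $(2n-1)$-connected.
Hence there is a map $g:X_0\to L$ pulling the standard classes back to the $\theta_j$. Since $R$ is rational, there is a based map $h:L\to R$ with $h_*\iota_j=a_j$.

We extend $\sigma\vee h:S^n\vee L\to Z$ to a map $H:S^n\times L\to Z$ over $S^n$. The obstructions lie in $\widetilde H^{l+1}(S^n\wedge L;\pi_lR)$.
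The coefficients are divisible, so these groups vanish unless $l=2n-1$. In that degree the obstruction is given by the products $[\sigma,a_j]$, which vanish by Lemma~\ref{lem:euler}.

The map $\lambda=H\circ(c,g):X_0\to Z$ lifts $c$ and pulls $u$ back to $\Theta|_{X_0}$. On $\partial\Delta$ it is the map $hg$ into the fiber $R$.
Apply (W2) to $\gamma=g|_{\partial\Delta}$, using the extension $X\to L\cup_\gamma e^{2n}$ of $g$. Together with Theorem~\ref{thm:whR}, this gives
\[
 h_*\gamma=\pm\tfrac12\sum_{j,l}\langle\theta_j\theta_l,[X]\rangle\,[a_j,a_l]
 =\pm\tfrac12\bigl[1,\langle\Theta^2,[X]\rangle\bigr]=0 .
\]
So $\lambda$ extends over $\Delta$ by a map into $R$.
\end{proof}

\subsection{Lower degrees and conclusion of the proofs}

\begin{proposition}\label{prop:lower}
Let $1\le k<n$. Let $f:N\to M$ be a map from a closed connected oriented $k$-manifold such that $TN$ and $f^*TM$ are stably trivial.
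For every $a\in\R$ there is a realizable class $\Theta$ on $S^k\times M$ with $\Phi_k^\Theta[S^k]=a\,f_*[N]$.
\end{proposition}

\begin{proof}
Since $2k<k+n$, the map $(\mathrm{const},f):N\to S^k\times M$ is homotopic to an embedding. Its normal bundle is stably trivial and has rank $n>k$, so it is trivial.
Let $U\cong N\times D^n$ be a closed tubular neighborhood. For the same reason $f^*TM$ is trivial. Hence $\sigma_0f$ lifts to the $(n-1)$-connected space $F$ and is nullhomotopic.
The map $\sigma_0\pr_M$, viewed in $E_\Q$, is therefore homotopic to a map $\lambda_0$ that sends $U$ to the base point of $R\subset E_\Q$.

Let $\lambda$ agree with $\lambda_0$ outside $U$. On $U$, let it be the composite $N\times D^n\to D^n/\partial D^n\to R$, where the last map represents $a'\in\pi_nR$.
Then $\varrho\lambda=\varrho\lambda_0\simeq\delta_M\pr_M$. Moreover $\lambda^*u=1\times[v]+a'\vartheta$, where $\vartheta$ is Poincar\'e dual to $[\mathrm{pt}]\times f_*[N]$.
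The class $\vartheta$ has base degree $k$, so $\Theta=\lambda^*u$ restricts to $[v]$ on $M$. By \eqref{eq:Phi}, $\Phi_k^\Theta[S^k]=\pm a'f_*[N]$. Take $a'=\pm a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Proposition~\ref{prop:upper} gives the upper bounds. A section of $\bar\Phi_k$ yields a section of $\Phi_k$ on composing with $\bar B\cL\to B\cL^\delta$.
So it remains to construct a section of $\bar\Phi_k$ when $A_k^{\cL}(M)\ne0$. We use Proposition~\ref{prop:additive} in each case.

Suppose $k<n$. By Lemma~\ref{lem:frame}, the periods in Proposition~\ref{prop:lower} generate $A_k(M)$ as a group.
If $\cL=\cH$, then $k\ge2$ because we are not in case (E1), so $S^k$ is simply connected.

Suppose $k=n$. By Lemma~\ref{lem:frame}, $M$ is rationally Pontryagin-trivial. Fix $a\in\R$.
If $n$ is odd, take $Y=S^n$, with orientation class $x$, and put
\[
 \Theta=a\,x\times1+1\times[v].
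\]
This class has odd degree, so its square is zero.

If $n$ is even, we use a class of the kind considered in \cite[Lemma~3.5]{Nosaka}. As we are not in case (E2), there are $p$ with $j_{\cL}\le p\le n/2$ and classes
$\eta\in H^p(M;\R)$, $\eta'\in H^{n-p}(M;\R)$ with $\eta\eta'=[v]$. Take $Y=S^{n-p}\times S^p$, with $x$ and $y$ the orientation classes of the factors, and put
\[
 \Theta=a\,xy\times1+1\times[v]+x\times\eta-(-1)^pa\,y\times\eta'.
\]
Since $(x\times\eta)(y\times\eta')=(-1)^pxy\times[v]$, we get $\Theta^2=2a\,xy\times[v]-2a\,xy\times[v]=0$.

In both cases $\Theta$ is realizable by Proposition~\ref{prop:top}, and $\Phi_n^\Theta[Y]=a[M]$. If $\cL=\cH$, then $Y$ is simply connected.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:odd} and~\ref{thm:even}]
Under either set of hypotheses, $A_n^{\cL}(M)=\R[M]$ by Lemma~\ref{lem:frame}. Let $\alpha(t)$ be the value at $Vt[M]$ of the section in Theorem~\ref{thm:all}(b).
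The assertions follow from $\Phi_n(z)=P_{\cL}(z)[M]$ and $P_{\cG}i_*=P_{\cH}$.
\end{proof}

\section{Hyperbolic manifolds and rational homology spheres}\label{sec:examples}

A closed real hyperbolic manifold is aspherical, and its fundamental group has trivial center. It is rationally Pontryagin-trivial, since $TM\oplus\R$ is flat.
The following corollary strengthens the statements on direct summands and periods in \cite[Theorem~0.4, Corollary~5.3]{Nosaka}.

\begin{corollary}
Let $M$ be a closed connected oriented real hyperbolic manifold of dimension $n\ge3$, with its hyperbolic volume form. If $n$ is even, assume that $M$ is not a rational homology sphere.
Then evaluation of the volume class of Brandenbursky and Marcinkowski \cite{BM} is a split surjection $H_n(B\operatorname{Homeo}_0(M,v)^\delta;\Z)\to\R$.
For the full group $\Diff_v(M)$, the homology $H_n(B\Diff_v(M)^\delta;\Z)$ also has a direct summand isomorphic to $\R$.
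\end{corollary}

\begin{proof}
The class of \cite{BM} pulls back to $(-1)^nV\xi$ on $\cG$ \cite[Proposition~1.5]{Nosaka}. The class $\xi$ extends to $\Diff_v(M)$ by Mostow rigidity and \cite[Proposition~5.2]{Nosaka}.
In both cases, push forward the section of $P_{\cG}$.
\end{proof}

\begin{example}
Let $M$ be a closed complex hyperbolic manifold of complex dimension $m\ge2$, with K\"ahler class $\varpi$. For $\cL=\cG$ and $1\le k\le2m$,
\[
 \im\Phi_k=\{c\in H_k(M;\R):\varpi^2\frown c=0\}.
\]
In particular, $\Phi_k$ is split surjective onto $H_k(M;\R)$ for $k\le3$ and vanishes for $k\ge m+2$.
\end{example}

\begin{proof}
The group $\pi_1M$ is linear and has trivial center, so Theorem~\ref{thm:all}(b) applies by \cite{GHW}. Case (E2) does not occur, since $\varpi\ne0$.
The Pontryagin forms of the symmetric metric are constant multiples of even powers of the K\"ahler form. The first is nonzero, by proportionality with $\mathbb{CP}^m$.
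After a change of generators in \eqref{eq:koszul}, $dy_1$ is the square of the K\"ahler form and $dy_j=0$ for $j\ge2$.
The kernel of $H^*(M;\R)\to H^*(Q;\R)$ is then the ideal generated by $\varpi^2$, and $A_k(M)$ is its annihilator. The vanishing for $k\ge m+2$ follows from the hard Lefschetz theorem.
\end{proof}

Finally, we explain why a continuous parameter could not replace the digits in Section~\ref{sec:wh}. The first assertion below is analogous to the rigidity of
Reznikov's Chern--Simons class \cite[\S6]{Reznikov}.

\begin{proposition}[Rigid periods with uncountably many values]
Let $M$ be an odd-dimensional aspherical rational homology sphere whose fundamental group has trivial center.
For a closed connected oriented $n$-manifold $N$ and a homomorphism $\rho:\pi_1N\to\cG$, put $P(\rho)=P_{\cG}(\rho_*[N])$.
Then $P(\rho)$ is constant along every smooth path of homomorphisms. Nevertheless, for some $N$ it takes uncountably many values.
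\end{proposition}

\begin{proof}
A smooth path $\rho_s$ gives a smooth family of transverse volume forms $\omega_s$ on a fixed bundle $X\simeq N\times M$.
Locally $\omega_s=dy^1_s\wedge\cdots\wedge dy^n_s$. Every term of $\partial_s\omega_s$ contains some $dy^j_s$, so $\omega_s\wedge\partial_s\omega_s=0$.
Since $M$ has no intermediate real cohomology, $[\omega_s]=\rho_s^*\xi\times1+1\times[v]$. Integration over $X$ gives $V\,\partial_sP(\rho_s)=0$.

The manifold $M$ is rationally Pontryagin-trivial, so every real number is a period by Theorem~\ref{thm:odd}.
Every integral homology class has a positive multiple represented by a closed connected oriented manifold, and there are only countably many such manifolds up to diffeomorphism.
\end{proof}

\end{document}
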